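\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Single-minus graviton amplitudes and BPS indices agree in every chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{GLMS}, A.~Guevara, A.~Lupsasca, J.~Maldacena and A.~Strominger argued that the BFSS matrix model computes the $n$-point single-minus graviton amplitude as an index of BPS states in $\mathcal N=4$ super Yang--Mills theory. They matched this index with the gravity amplitude in a special kinematic region, and left the other regions open. We prove that the two quantities agree for every $n$ and in every kinematic chamber, the index being defined by its wall-crossing rules. We also find the walls of the amplitude and its jump across each of them. Together with the soft Ward identities, these jumps determine the amplitude everywhere.
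\end{abstract}

\tableofcontents

\section{Introduction}

This paper compares two numbers attached to a finite family of plane vectors with sum zero: a scattering amplitude of gravitons, and a count of supersymmetric states. We identify $\RR^2$ with $\CC$ and write $[a,b]=\im(\bar ab)$ for the determinant. Let $S$ be a finite set with at least two elements. A \emph{charge} on $S$ is a family $\gamma=(\gamma_j)_{j\in S}$ of vectors with sum zero. For $A,B\subset S$ we set
$$\gamma_A=\sum_{j\in A}\gamma_j,\qquad [A,B]=[\gamma_A,\gamma_B].$$
A subscript $A$ denotes such a sum for other families as well. The charge is \emph{generic} if no $\gamma_j$ is zero and $[A,B]\neq0$ for every partition $S=A\sqcup B\sqcup C$ into three non-empty sets. The connected components of the set of generic charges are the \emph{chambers}. We denote by $\Theta$ the indicator function of the positive reals.

The tree amplitude of $n$ gravitons, exactly one of which has negative helicity, vanishes for general momenta. A.~Guevara, A.~Lupsasca, D.~Skinner, A.~Strominger and K.~Weil \cite{GLSSW} showed that in signature $(2,2)$ it is nevertheless a non-zero distribution. It is a product of delta functions and of a \emph{stripped amplitude} $M(\gamma)$, where $\gamma$ is the charge on $S=\{1,\dots,n\}$ formed by the spinors $\tilde\lambda_j$ of the particles.

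We recall their formula, which we take as the definition of $M$. Let $\gamma$ be generic and let $\pi$ be a partition of a non-empty set $U\subset S\setminus\{n\}$. Consider the trees $\tau$ whose vertices are the blocks of $\pi$. An edge $e$ joining two blocks $P,Q$ cuts $U$ into two sets $A_e\supset P$ and $B_e\supset Q$. Put
\begin{equation}\label{eqV}
V^\pm_\pi=\sum_\tau\ \prod_{e=PQ}\big|[P,Q]\big|\ \Theta\left(\pm\frac{[A_e,B_e]}{[P,Q]}\right).
\end{equation}
In particular $V_\pi^\pm=1$ if $\pi$ has one block. The numbers $\Mb_U$ are defined recursively by
\begin{equation}\label{eqpre}
\Mb_{\{j\}}=1,\qquad \sum_{\pi\vdash U}V^-_\pi\prod_{P\in\pi}\Mb_P=0\quad\text{if }|U|\geqslant2,
\end{equation}
and for $n\geqslant3$ the stripped amplitude is
\begin{equation}\label{eqM}
M(\gamma)=\sum_{\pi\vdash S\setminus\{n\}}\big(V^+_\pi-V^-_\pi\big)\prod_{P\in\pi}\Mb_P .
\end{equation}
These are formulas (28)--(33) of \cite{GLSSW}, where $V^-$ and $V^+$ are called $V$ and $\bar V$; note that $V_\pi^-=0$ if $\pi$ has two blocks. The sum \eqref{eqM} has terms of both signs. It was evaluated in closed form in the so-called \emph{decay region}.

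\begin{theo}[Guevara, Lupsasca, Skinner, Strominger, Weil \cite{GLSSW}]
Assume that $\gamma_j=\omega_j(1,z_j)$, with $\omega_j>0$ for $j<n$ and $z_1<\dots<z_{n-2}<z_n<z_{n-1}$. Then
$$M(\gamma)=\prod_{a=1}^{n-2}\ \frac12\sum_{j=1}^n\big|[a,j]\big|.$$
\end{theo}

The second number comes from gauge theory. Place $n$ parallel D3-branes at points $x_1,\dots,x_n$ of a plane. A charge with values in a lattice is then an electromagnetic charge of $\mathcal N=4$ super Yang--Mills theory with gauge group $SU(n)$. O.~Bergman and B.~Kol \cite{Ber,BK} described BPS states of this theory by webs of strings ending on the branes. A.~Sen \cite{Sen} introduced a twisted index $B_2(\gamma;\nu)$ which counts them, and showed how to compute it from the wall-crossing formula as the branes move. We denote by $\cI(\gamma)$ the coefficient of $\nu^{2n-2}$ in this index when $x_j=t_j\gamma_j$ with all $t_j>0$, so that all the strings point to the origin.

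The conjecture of T.~Banks, W.~Fischler, S.~Shenker and L.~Susskind \cite{BFSS} says that graviton amplitudes are computed by a matrix quantum mechanics. A.~Herderschee and J.~Maldacena \cite{HM} verified it for three gravitons by means of an index. Guevara, Lupsasca, Maldacena and Strominger \cite{GLMS} extended the argument to $n$ gravitons. They found that for primitive lattice vectors $\gamma_j$, and in units where the lattice has covolume one, the matrix model gives $\cI(\gamma)$ for the stripped single-minus amplitude. The BFSS conjecture therefore predicts that
\begin{equation}\label{eqpred}
M(\gamma)=\cI(\gamma).
\end{equation}
They checked \eqref{eqpred} in the decay region, and showed that the index satisfies the soft identities expected of the amplitude. They considered the equality likely in other chambers and left it for future work \cite[\S1]{GLMS}.

We prove \eqref{eqpred} for all $n$ and in all chambers, with no condition on the signs of the energies $\omega_j$ (Theorem \ref{main}). The statement is a mathematical one: $M$ is the sum \eqref{eqM}, and $\cI$ is defined by the wall-crossing rules of Definition \ref{defindex}. The physical arguments which lead to these two definitions are those of \cite{GLSSW,Sen,GLMS}, and we do not revisit them.

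The proof gives a formula for $M$ with positive terms, as a count of tropical curves. This lets us address a question raised in \cite[\S II.C]{GLSSW} and \cite[\S1]{GLMS}, namely how the soft Ward identities can fix the amplitude outside the decay region. We prove these identities (Theorem \ref{ward}) and find the missing conditions at the walls between chambers (Theorem \ref{jump}). For gluons, a determination of this kind is described by A.~Guevara in \cite{Gue}.

The count of tropical curves that we meet is well known, see \cite{GPS,Mik,Blo}. Its relation to wall-crossing in rank two is due to M.~Gross, R.~Pandharipande and B.~Siebert \cite{GPS}. For bipartite quivers, M.~Reineke, J.~Stoppa and T.~Weist \cite{RSW} related such counts to sums over spanning trees similar to $V^+$. We also use the principle that a solution of the wall-crossing formula is determined by its values at attractor points \cite{KS2,AP}. The proofs below do not rely on these works.

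The second section introduces webs and tropical curves. In the third one we define the index, compute it as a count of webs, and state the results. The fourth section proves \eqref{eqpred}, and the fifth one proves the jump formula and the Ward identities. The last section gives examples.

\section{String webs and tropical curves}

Throughout this section $\gamma$ is a generic charge on $S$. Note that $\gamma_A\neq0$ for every non-empty proper subset $A$.

\subsection{Trees and webs}

An \emph{$S$-tree} is a tree whose leaves are labelled bijectively by $S$, and whose other vertices, called \emph{inner}, are trivalent. The edge containing the leaf $j$ is the \emph{leg} $j$, and the edges containing no leaf are \emph{inner}. If $|S|=2$, the only $S$-tree is a single edge. For an oriented edge $e$, let $A(e)$ be the set of leaves lying on the side of its head.

An inner vertex cuts $S$ into three sets $A,B,C$, its \emph{branches}. Its multiplicity is $|[A,B]|=|[B,C]|=|[C,A]|$. The \emph{multiplicity} $m_T(\gamma)$ of an $S$-tree $T$ is the product of the multiplicities of its inner vertices.

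\begin{defi}
A \emph{formal web} of type $T$ is a map $h$ from the vertices of $T$ to $\CC$ such that for every edge $e$, oriented from $v$ to $w$, we have
$$h(w)-h(v)=\ell_e\,\gamma_{A(e)}\quad\text{with }\ell_e\in\RR.$$
The \emph{length} $\ell_e$ does not depend on the orientation. The points $x_j=h(j)$ are the \emph{ends}. A \emph{web} is a formal web all of whose lengths are positive.
\end{defi}

\subsection{Moments and lengths}

For $x\in\CC^S$, define the \emph{moments} and the \emph{central charge} by
$$\mu_j=[\gamma_j,x_j],\qquad Z_\gamma(x)=\sum_{j\in S}\bar\gamma_jx_j .$$
Thus $\im Z_\gamma(x)=\mu_S$. Let $H_\gamma\subset\CC^S$ be the real hyperplane on which $Z_\gamma$ is real.

\begin{lem}\label{formal}
Let $T$ be an $S$-tree. Taking the ends is a linear bijection from the formal webs of type $T$ onto $H_\gamma$, and
\begin{equation}\label{mass}
Z_\gamma(x)=\sum_e\ell_e\,|\gamma_{A(e)}|^2 .
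\end{equation}
An inner vertex $v$ with branches $A,B,C$ is located at
\begin{equation}\label{vertex}
h(v)=\frac{\mu_A\gamma_B-\mu_B\gamma_A}{[A,B]} .
\end{equation}
If $C=\{i\}$, the leg $i$ has length
\begin{equation}\label{leg}
\ell_{A,i}(x)=\frac{\mu_A-[\gamma_A,x_i]}{[A,B]} .
\end{equation}
An inner edge which meets the branches $A_1,A_2$ at one endpoint and $A_3,A_4$ at the other has length
\begin{equation}\label{inner}
\frac{[A_2,A_3]\,\mu_{A_1}+[A_3,A_1]\,\mu_{A_2}+[A_1,A_2]\,\mu_{A_3}}{[A_1,A_2]\,[A_1\cup A_2,A_3]} .
\end{equation}
\end{lem}

\begin{proof}
The right side of \eqref{mass} is the sum of $\bar\gamma_{A(e)}(h(w)-h(v))$ over the edges. In this sum an inner vertex has coefficient zero and the leaf $j$ has coefficient $\bar\gamma_j$. This proves \eqref{mass}, so the ends lie in $H_\gamma$.

For $x\in H_\gamma$, let $D_A$ be the line $\{y:[\gamma_A,y]=\mu_A\}$. It is directed by $\gamma_A$, and $D_A=D_{S\setminus A}$. By induction on $|A(e)|$, a formal web with ends $x$ sends both endpoints of an edge $e$ into $D_{A(e)}$. This is the tropical Menelaus relation of \cite{Mik}. Hence $h(v)=D_A\cap D_B$, which gives \eqref{vertex} and uniqueness. Conversely, the point $D_A\cap D_B$ lies on $D_C$. If we define $h$ by \eqref{vertex}, both endpoints of each edge $e$ therefore lie on $D_{A(e)}$, and $h$ is a formal web.

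For \eqref{leg}, apply $[\gamma_A,\cdot\,]$ to $x_i=h(v)+\ell\gamma_i$ and use $[A,i]=-[A,B]$. For \eqref{inner}, put $a_k=\gamma_{A_k}$ and let $y$ be the position of the first endpoint. Then
$$\mu_{A_1}=[a_1,y],\qquad\mu_{A_2}=[a_2,y],\qquad\mu_{A_3}=[a_3,y]+\ell\,[a_1+a_2,a_3].$$
We conclude with the identity $[a_2,a_3]a_1+[a_3,a_1]a_2+[a_1,a_2]a_3=0$.
\end{proof}

\subsection{The two counts}

By Lemma \ref{formal}, the lengths $\ell_e^T$ are linear forms on $H_\gamma$. For a fixed $T$ they are linearly independent, since the lengths of a formal web can be chosen freely. The weighted number of webs with ends $x$ is
$$W(\gamma;x)=\sum_Tm_T(\gamma)\prod_e\Theta\big(\ell_e^T(x)\big).$$
The inner lengths depend only on the moments, which range over the space $E_S=\{\mu\in\RR^S:\mu_S=0\}$. We call $\mu\in E_S$ \emph{admissible} if no inner length of any $S$-tree vanishes at $\mu$, and we set
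$$N(\gamma;\mu)=\sum_Tm_T(\gamma)\prod_{e\text{ inner}}\Theta\big(\ell_e^T(\mu)\big).$$
This is the weighted number of rational tropical curves whose $j$-th unbounded edge has direction $\gamma_j$ and lies on the line $[\gamma_j,y]=\mu_j$.

\section{Definition of the index and main results}

\subsection{The wall-crossing problem}

Let $\gamma$ be a generic charge on $S$. For $i\in S$ and a non-empty $A\subset S\setminus\{i\}$, let $\gamma^{A,i}$ be the charge on $A\cup\{i\}$ which equals $\gamma_j$ at $j\in A$ and $-\gamma_A$ at $i$. It is generic. We write $\gamma^A$ when the label $i$ is irrelevant. If $S\setminus\{i\}=A\sqcup B$ with $A,B$ non-empty, then
$$\gamma=\gamma^{A,i}+\gamma^{B,i}.$$
We call this a \emph{decay} of $\gamma$. Its \emph{wall} is the hyperplane of $H_\gamma$ on which the form $\ell_{A,i}=\ell_{B,i}$ vanishes. Equivalently, the central charges of the two constituents are real. If $|S|=2$, the only wall is by convention the hyperplane where the two ends coincide. A point of $H_\gamma$ is \emph{regular} if it lies on no wall, and a \emph{region} is a connected component of the set of regular points.

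\begin{lem}\label{walls}
Distinct decays have distinct walls. If $x$ lies on the wall $\ell_{A,i}=0$ and on no other wall, its restriction to $A\cup\{i\}$ is a regular point of $H_{\gamma^{A,i}}$.
\end{lem}

\begin{proof}
A real linear form on $\CC^S$ is uniquely written as $\sum_j[c_j,x_j]$. Those which vanish on the wall but not on $H_\gamma$ are the forms $a(\mu_A-[\gamma_A,x_i])+b\mu_S$ with $a\neq0$. They have $c_j=(a+b)\gamma_j$ on $A$, $c_j=b\gamma_j$ on $B$, and $c_i=b\gamma_i-a\gamma_A$. So $i$ is the only index with $[c_i,\gamma_i]\neq0$, and the ratios $c_j/\gamma_j$ then determine $\{A,B\}$.

If $|A|\geqslant2$, every wall of $\gamma^{A,i}$ has an equation $\mu_{A'}=[\gamma_{A'},x_j]$ with $\emptyset\neq A'\subsetneq A$ and $j\notin A'$. This is the equation of another wall of $\gamma$, so $x$ does not satisfy it. If $A=\{j\}$, the equality $x_j=x_i$ would put $x$ on the wall $\ell_{\{i\},j}=0$.
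\end{proof}

\begin{defi}\label{defindex}
An \emph{index} assigns to every generic charge $\gamma$ a function $I(\gamma;\cdot\,)$ on the regular points of $H_\gamma$, constant on each region, with the following properties.
\begin{itemize}
\item[(I1)] If $|S|=2$ and $Z_\gamma(x)>0$, then $I(\gamma;x)=1$.
\item[(I2)] If $Z_\gamma(x)<0$, then $I(\gamma;x)=0$.
\item[(I3)] When the wall of a decay is crossed from $\ell_{A,i}<0$ to $\ell_{A,i}>0$, at a point $x$ lying on no other wall, $I(\gamma;\cdot\,)$ increases by
$$\big|[A,B]\big|\ I(\gamma^{A,i};x)\ I(\gamma^{B,i};x).$$
\end{itemize}
\end{defi}

\begin{rem}
We explain why these are the rules for the leading coefficient of Sen's index. Nothing in this remark is used in the proofs.

After a rotation of the plane we may assume $Z_\gamma>0$, and (I2) is a convention. The absence of a wall at $Z_\gamma=0$ says that no state becomes massless while the branes are distinct. The wall-crossing formula of \cite{KS1,Sen} is written in terms of the rational indices $\sum_{k\mid\gamma}k^{-2}B_2(\gamma/k;k\nu)$. For a charge of divisibility $k$ carried by two branes, this is $k^{-2}(e^{k\nu}+e^{-k\nu}-2)=\nu^2+O(\nu^4)$, whence (I1). For a charge carried by $m$ branes it is $O(\nu^{2m-2})$.

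Constituents interact only through the branes that they share. At the order $\nu^{2|S|-2}$, their supports must therefore be glued along single branes in a tree pattern. Such charges are linearly independent, so on a wall there are just two of them, $\gamma^{A,i}$ and $\gamma^{B,i}$. Their pairing is $[A,B]$, and (I3) is the primitive wall-crossing formula \cite{DM} without its sign $(-1)^{[A,B]+1}$.

To restore the sign, let $w(a)$ be the divisibility of a lattice vector $a$. Since $[a,b]\equiv w(a)+w(b)+w(a+b)$ modulo $2$, it suffices to multiply $I(\gamma;x)$ by $\prod_j(-1)^{w(\gamma_j)-1}$. This factor is $1$ for the primitive vectors considered in \cite{GLMS}.
\end{rem}

\subsection{Existence and uniqueness of the index}

\begin{theo}\label{exist}
There is exactly one index. It satisfies $I(\gamma;x)=W(\gamma;x)$ at every point where none of the forms $\ell_e^T$ vanishes.
\end{theo}

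\begin{proof}
For $|S|=2$, (I1) and (I2) say that $I=\Theta(Z_\gamma)=W$. We argue by induction on $|S|$, and assume $|S|\geqslant3$.

By (I3), the difference of two indices for $\gamma$ does not jump across any wall, so it is constant. It vanishes on the open half-space $Z_\gamma<0$. This proves uniqueness.

For existence, consider the arrangement of all the hyperplanes $\ell_e^T=0$. It contains the walls, and $W$ is locally constant on its complement. Let $y$ lie on exactly one hyperplane $\Pi$ of the arrangement. For each $T$, at most one length vanishes at $y$. The term of $T$ in $W$ jumps at $y$ exactly when one length $\ell_e^T$ vanishes and the others are positive. There are two cases.

Suppose that $e$ is inner. Here we repeat the usual invariance argument for tropical curves, see \cite{GM}, or \cite{Blo} for conditions on the moments. Contracting $e$ creates a four-valent vertex with branches $A_1,\dots,A_4$. The same degenerate web is a formal web with ends $y$ for each of the three resolutions of this vertex, so the three terms jump together. By \eqref{inner}, the three new edges have lengths $L/c_1$, $L/c_2$, $L/c_3$. Here $L$ is the numerator of \eqref{inner}, and
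$$c_1=p(q-r),\qquad c_2=q(r-p),\qquad c_3=r(p-q),$$
with $p=[A_1,A_2]$, $q=[A_2,A_3]$, $r=[A_3,A_1]$. The three multiplicities are $m|c_k|$ with a common factor $m$. From $L<0$ to $L>0$, the sum of the three terms thus changes by $m(c_1+c_2+c_3)=0$.

Suppose that $e$ is a leg. Then $\Pi$ is the wall $\ell_{A,i}=0$ of a decay, which is unique by Lemma \ref{walls}. The leg is $i$, and its inner endpoint has branches $A,B,\{i\}$ and lies at $y_i$. Cutting the tree at this vertex gives a web of charge $\gamma^{A,i}$ and a web of charge $\gamma^{B,i}$, with ends given by $y$. Every such pair arises once. From $\ell_{A,i}<0$ to $\ell_{A,i}>0$, these terms therefore increase by
$$\big|[A,B]\big|\ W(\gamma^{A,i};y)\ W(\gamma^{B,i};y).$$

It follows that $W$ jumps only across walls, and so extends to a function $I(\gamma;\cdot\,)$ which is constant on regions. The restriction from $\Pi$ to $H_{\gamma^{A,i}}$ is onto, and likewise for $B$. For general $y$ in the wall we may thus replace $W$ by $I$ in the last display, by induction. Both sides of (I3) are locally constant on the points lying on a single wall, by Lemma \ref{walls}, so (I3) holds at all of them. Finally, (I2) follows from \eqref{mass}.
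\end{proof}

\subsection{The correspondence and its consequences}

Assume $|S|\geqslant3$. If $x_j=t_j\gamma_j$ for all $j$, the moments vanish and $\ell_{A,i}(x)=t_i$. For positive $t_j$, these points lie in the region where all the forms $\ell_{A,i}$ are positive. We \emph{define} $\cI(\gamma)$ as the value of the index on this region.

\begin{theo}\label{main}
For every $n\geqslant3$, every generic charge $\gamma$ on $\{1,\dots,n\}$ and every admissible $\mu$, we have
$$M(\gamma)=\cI(\gamma)=N(\gamma;\mu).$$
\end{theo}

Taking for $\mu$ the moments of a general web of type $T$, we get $M(\gamma)\geqslant m_T(\gamma)>0$ for every tree $T$. So the amplitude is positive in every chamber. The theorem also makes its symmetry in the $n$ particles manifest. From now on we write $M(\gamma)$ for a generic charge on any set, with $M=1$ if $|S|=2$.

The next result shows that many of the quadrics $[A,B]=0$ are not singularities of the amplitude. It is analogous to the wall-crossing formula for double Hurwitz numbers in genus zero \cite{SSV}.

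\begin{theo}\label{jump}
The function $M$ is polynomial on each chamber. Let $\gamma^0$ be a charge for which $[A,B]=0$ holds for exactly one partition $\{A,B,C\}$ of $S$ into three sets, and assume that $\gamma^0_A,\gamma^0_B,\gamma^0_C$ are non-zero. Name the sets so that $\gamma^0_A$ and $\gamma^0_B$ have the same direction. Let $M_\pm$ be the polynomials giving $M$ near $\gamma^0$ on the sides $\pm[A,B]>0$. Then near $\gamma^0$,
$$M_+-M_-=\kappa\,[A,B]\,M(\gamma^A)\,M(\gamma^B)\,M(\gamma^C),$$
where $\kappa\in\{0,1,2\}$ is the number of true statements among ``$|C|=1$'' and ``$|A|=|B|=1$''.
\end{theo}

The last result is the $\mathcal Lw_{1+\infty}$ Ward identity \cite[(22)]{GLSSW}. For the index, it was derived from wall-crossing in \cite[\S7]{GLMS}.

\begin{theo}\label{ward}
Let $\gamma^0$ be a generic charge on $S$, with $|S|\geqslant3$, and let $s\notin S$. Let $\gamma$ be a generic charge on $S\cup\{s\}$ close enough to $(\gamma^0,0)$. For $j\in S$, let $\gamma^{(j)}$ be the charge on $S$ obtained from $\gamma$ by adding $\gamma_s$ to $\gamma_j$. Then
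$$M(\gamma)=\frac12\sum_{j\in S}\big|[s,j]\big|\,M(\gamma^{(j)}).$$
\end{theo}

\begin{coro}\label{determine}
The amplitudes are the only functions on generic charges which equal $1$ for $n=2$ and $|[1,2]|$ for $n=3$, and satisfy the conclusions of Theorems \ref{jump} and \ref{ward}.
\end{coro}

\section{Proof of the correspondence}

We send all the ends but the last one to infinity. The index becomes a function of the moments alone. We then build a second function of the moments from the trees of \eqref{eqV}, and show that the two have the same jumps and vanish at the same point.

By \emph{sliding} the end $j$ we mean replacing $x_j$ by $x_j+t\gamma_j$. This preserves the moments, hence $H_\gamma$. By \eqref{leg} it adds $t$ to the forms $\ell_{A,j}$ and does not change the forms $\ell_{A,i}$ with $i\neq j$. Take a point with admissible moments $\mu$ and slide all its ends until every leg of every tree has positive length. Theorem \ref{exist} gives
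$$\cI(\gamma)=W(\gamma;x)=N(\gamma;\mu).$$
It remains to show that $\cI(\gamma)=M(\gamma)$.

In the rest of the section, $U$ runs over the non-empty subsets of $S\setminus\{n\}$. Each partition $U=A\sqcup B$ into two non-empty sets defines a hyperplane $\mu_A=0$ of $E_U$, and distinct partitions give distinct hyperplanes. Let $E_U^\circ$ be their complement. Define $\alpha^U\in E_U$ by $\alpha^U_j=[j,U]$. Then
\begin{equation}\label{alpha}
\alpha^U_A=[A,B]\quad\text{if }U=A\sqcup B,
\end{equation}
so $\pm\alpha^U\in E_U^\circ$. The point $-\alpha^U$ plays the role of the attractor point.

\begin{defi}
A family of locally constant functions $f_U:E_U^\circ\to\RR$ is \emph{coherent} if $f_U=1$ for $|U|=1$, and if the following holds. When the hyperplane of $U=A\sqcup B$ is crossed from $\mu_A<0$ to $\mu_A>0$, at a point $\mu$ lying on no other hyperplane, $f_U$ increases by
$$[A,B]\ f_A(\mu|_A)\ f_B(\mu|_B).$$
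\end{defi}

\begin{lem}\label{unique}
There is at most one coherent family with $f_U(-\alpha^U)=0$ whenever $|U|\geqslant2$.
\end{lem}

\begin{proof}
By induction on $|U|$, the difference of two such families has no jump on $E_U$. It is therefore constant, and it vanishes at $-\alpha^U$.
\end{proof}

The first family comes from the index. Given $\mu\in E_U^\circ$, put $x_n=0$, and for $j\in U$ choose $x_j$ on the line $[\gamma_j,x_j]=\mu_j$, far in the direction $\gamma_j$. We set
$$F_U(\mu)=I(\gamma^{U,n};x).$$
If $|U|\geqslant2$, all the forms $\ell_{A,j}$ with $j\in U$ are positive at $x$, and
\begin{equation}\label{ln}
\ell_{A,n}(x)=\frac{\mu_A}{[A,B]}\quad\text{if }U=A\sqcup B.
\end{equation}
So the region of $x$ depends only on the signs of the $\mu_A$, and $F_U$ is well defined and locally constant.

\begin{prop}\label{propF}
The family $F$ is coherent. For $|U|\geqslant2$, we have $F_U(-\alpha^U)=0$ and $F_U(\alpha^U)=\cI(\gamma^{U,n})$.
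\end{prop}

\begin{proof}
For $|U|=1$, (I1) gives $F_U=1$. Let $\mu$ lie on the hyperplane of $U=A\sqcup B$ and on no other. Choose the $x_j$ far enough for the three charges $\gamma^{U,n}$, $\gamma^{A,n}$ and $\gamma^{B,n}$. Then $x$ lies on the wall $\ell_{A,n}=0$ and on no other. By (I3) and \eqref{ln}, $F_U$ increases by $|[A,B]|F_AF_B$ when $\mu_A/[A,B]$ becomes positive. This is coherence.

By \eqref{alpha} and \eqref{ln}, at $\mu=\pm\alpha^U$ all the forms $\ell_{A,n}$ equal $\pm1$. With the plus sign, $x$ lies in the region which defines $\cI$. With the minus sign, the leg $n$ of every tree has negative length throughout the region of $x$. There is no web, and the index vanishes by Theorem \ref{exist}.
\end{proof}

The second family comes from the amplitude. With the notation of \eqref{eqV}, put
$$G_U(\mu)=\sum_{\pi\vdash U}\ \prod_{P\in\pi}\Mb_P\ \sum_\tau\ \prod_{e=PQ}\big|[P,Q]\big|\ \Theta\left(\frac{\mu_{A_e}}{[P,Q]}\right).$$
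The factor of an edge does not change when $P$ and $Q$ are exchanged, because $\mu_{B_e}=-\mu_{A_e}$. By \eqref{alpha},
\begin{equation}\label{Gpm}
G_U(\pm\alpha^U)=\sum_{\pi\vdash U}V_\pi^\pm\prod_{P\in\pi}\Mb_P .
\end{equation}

\begin{prop}\label{propG}
The family $G$ is coherent, and $G_U(-\alpha^U)=0$ for $|U|\geqslant2$.
\end{prop}

\begin{proof}
The value for $|U|=1$ and the vanishing follow from \eqref{eqpre} and \eqref{Gpm}.

Cross the hyperplane of $U=A\sqcup B$. The term of $(\pi,\tau)$ can change only if some edge of $\tau$ cuts $U$ into $A$ and $B$, and this edge is then unique. Such a pair $(\pi,\tau)$ amounts to a pair $(\pi',\tau')$ for $A$, a pair $(\pi'',\tau'')$ for $B$, and two blocks $P\in\pi'$, $Q\in\pi''$ to be joined. From $\mu_A<0$ to $\mu_A>0$, the factor of the edge $PQ$ increases by $[P,Q]$, whatever the sign of this bracket.

For an edge $e$ of $\tau'$, take for $A_e$ the side which does not contain $B$. We see that $e$ has the same factor in $\tau$ as in $\tau'$. The same holds for $\tau''$. The remaining factors thus do not depend on $P$ and $Q$, and
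$$\sum_{P\in\pi'}\ \sum_{Q\in\pi''}[P,Q]=[A,B].$$
Summing over $(\pi',\tau')$ and $(\pi'',\tau'')$, we find the jump $[A,B]\,G_A(\mu|_A)\,G_B(\mu|_B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{unique} and Propositions \ref{propF} and \ref{propG}, we have $F=G$. Take $U=S\setminus\{n\}$, so that $\gamma^{U,n}=\gamma$. Then
$$\cI(\gamma)=F_U(\alpha^U)-F_U(-\alpha^U)=G_U(\alpha^U)-G_U(-\alpha^U).$$
By \eqref{Gpm}, the right side is the sum \eqref{eqM}.
\end{proof}

\section{Proof of the jump formula and of the Ward identities}

Both proofs use the equality $M(\gamma)=N(\gamma;\mu)$ and the freedom to choose $\mu$. By \eqref{inner}, an inner length is continuous in $(\gamma,\mu)$, and is a non-zero linear form in $\mu$, as long as the two endpoints of the edge have non-zero multiplicity.

\begin{proof}[Proof of Theorem \ref{jump}]
Fix a generic charge and an admissible $\mu$. For nearby charges the same trees contribute to $N(\gamma;\mu)$, and their multiplicities are polynomials. So $M$ is locally polynomial, hence polynomial on each chamber.

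Now consider $\gamma^0$. Call a vertex \emph{flat} if its branches are $A,B,C$. Choose $\mu$ so that, at $\gamma^0$, the vector $u=\mu_A\gamma_B-\mu_B\gamma_A$ is non-zero, and so are the lengths of all the inner edges having no flat endpoint. Near $\gamma^0$, the trees without a flat vertex contribute the same polynomial to $M_+$ and $M_-$.

A tree with a flat vertex $v$ amounts to three trees for the charges $\gamma^A,\gamma^B,\gamma^C$. Its inner edges not containing $v$ are the inner edges of these three trees. They have the same lengths if $\gamma^X$ is given the moments $(\mu|_X,-\mu_X)$, for $X=A,B,C$.

If $|X|\geqslant2$ there is one more inner edge, joining $v$ to a vertex $v_X$ on the side of $X$. By \eqref{vertex}, its length $\ell_X$ satisfies
$$\ell_X\gamma_X=h(v_X)-\frac{u}{[A,B]} .$$
As $\gamma$ tends to $\gamma^0$, the point $h(v_X)$ stays bounded, $[A,B]$ tends to zero, and $u$ tends to a non-zero multiple of $\gamma_X^0$. So $\ell_X$ has the sign of $-\langle u,\gamma_X\rangle/[A,B]$, where $\langle\cdot,\cdot\rangle$ is the Euclidean product. This sign does not depend on the three trees. The total contribution of the trees with a flat vertex is therefore
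$$\big|[A,B]\big|\,M(\gamma^A)M(\gamma^B)M(\gamma^C)\prod_{X:\,|X|\geqslant2}\Theta\left(-\frac{\langle u,\gamma_X\rangle}{[A,B]}\right).$$
The signs for $X=A,B,C$ are $(+,+,-)$ on one side of the quadric and $(-,-,+)$ on the other. On the first side the last product equals $1$ exactly when $|C|=1$. On the second side it equals $1$ exactly when $|A|=|B|=1$. Finally, a term $|[A,B]|\,P$ which is present on a single side adds $[A,B]\,P$ to $M_+-M_-$, whichever the side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ward}]
Fix an admissible $\mu^0$ for $\gamma^0$, and let $\mathcal T$ be the set of trees contributing to $N(\gamma^0;\mu^0)$. For $\gamma$ close to $(\gamma^0,0)$ we have
$$M(\gamma^{(j)})=\sum_{T\in\mathcal T}m_T(\gamma^{(j)}).$$
Choose $R$ such that all the points \eqref{vertex} for $(\gamma^0,\mu^0)$ have norm less than $R$. Fix a sign $\varepsilon$. We place the line of the new leg far from these points: we take an admissible $\mu\in E_{S\cup\{s\}}$ with
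$$2R|\gamma_s|<\varepsilon\mu_s<3R|\gamma_s|,\qquad\mu|_S=\mu^0+O(|\gamma_s|).$$

An $(S\cup\{s\})$-tree is obtained in a unique way from an $S$-tree $T$, by attaching the leg $s$ at a new vertex $w$ on an edge $e$. By \eqref{vertex}, the inner vertices of $T$ stay close to their former positions. In particular they have norm less than $R$, and the inner edges of $T$ other than $e$ keep the sign of their length. Since $[\gamma_s,h(w)]=\mu_s$, we have $|h(w)|>2R$.

Suppose that $e$ is inner and that its two halves have positive length. They leave $h(w)$ in nearly opposite directions, so $h(w)$ lies in the disc whose diameter joins the two endpoints of $e$. This gives $|h(w)|<2R$, a contradiction. So these trees do not contribute.

Suppose that $e$ is the leg $j$, with inner endpoint $v$. The edge from $v$ to $w$ has direction $\gamma_j+\gamma_s$, and its length $\ell$ satisfies
$$\mu_s=[\gamma_s,h(v)]+\ell\,[s,j].$$
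The first term on the right is less than $R|\gamma_s|$ in absolute value. So the tree contributes exactly when $\varepsilon[s,j]>0$ and $T\in\mathcal T$. Its multiplicity is $|[s,j]|\,m_T(\gamma^{(j)})$. Hence
$$M(\gamma)=\sum_{j:\ \varepsilon[s,j]>0}\big|[s,j]\big|\,M(\gamma^{(j)}).$$
The average of this identity over the two signs is the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{determine}]
We use induction on $n\geqslant4$. Theorem \ref{ward} determines the function on a non-empty open set, hence on one chamber. The quadratic forms $[A,B]$ have rank four, so they are irreducible, and their kernels $\{\gamma_A=\gamma_B=0\}$ are distinct for distinct partitions. The non-generic charges not covered by Theorem \ref{jump} therefore form a set of codimension at least two. Any two chambers are thus joined by a sequence of crossings to which Theorem \ref{jump} applies. Each jump involves only amplitudes with fewer than $n$ particles.
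\end{proof}

\section{Computations}

\paragraph{Three and four particles.}
For $n=3$ there is one tree and no inner edge, so $\cI=|[1,2]|$. For $n=4$, the three trees have multiplicities $|c_1|,|c_2|,|c_3|$, in the notation of the proof of Theorem \ref{exist}. Those which contribute are those for which $c_k$ has a given sign. As $c_1+c_2+c_3=0$, we get
$$\cI=\frac12\Big(\big|[1,2][3,4]\big|+\big|[1,3][2,4]\big|+\big|[1,4][2,3]\big|\Big).$$
This is formula (37) of \cite{GLSSW}.

\paragraph{Five particles outside the decay region.}
Consider the generic charge with primitive vectors
$$\gamma_1=(1,0),\quad\gamma_2=(0,1),\quad\gamma_3=(-3,1),\quad\gamma_4=(-2,-3),\quad\gamma_5=(4,1).$$
The only four of them which lie in a half-plane are $\gamma_1,\gamma_2,\gamma_3,\gamma_5$, and the line $\RR\gamma_4$ has two of these on each side. So no relabelling or change of frame brings $\gamma$ into the decay region.

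We first compute the index. Write $(ij|k|lm)$ for the tree whose middle vertex has branches $\{i,j\},\{k\},\{l,m\}$. For $\mu=(0,0,2,1,-3)$, formula \eqref{inner} shows that three of the fifteen trees have positive inner lengths. They are $(15|2|34)$, $(12|3|45)$ and $(13|4|25)$, which gives
$$\cI(\gamma)=1\cdot5\cdot11+1\cdot4\cdot10+1\cdot8\cdot4=127.$$

We now compute the amplitude from its definition. For the partition of $\{1,2,3,4\}$ into singletons, $V^+=165$ and $V^-=12$. Among the $\Mb_U$ with $|U|=2$ or $3$, the non-zero ones are $\Mb_{\{1,3,4\}}=-3$ and $\Mb_{\{1,2,4\}}=-2$. In \eqref{eqM} they have coefficients $|[2,5]|=4$ and $|[3,5]|=7$. Hence
$$M(\gamma)=165-12-4\cdot3-7\cdot2=127.$$

\end{document}
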